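\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ml}{ml}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\title{Maximum likelihood degree of factor analysis models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The likelihood equations of factor analysis can have many solutions,
  and their number has so far been accessible only by computation in
  small cases.  We give a formula for the maximum likelihood degree of
  the model with $p$ observed variables and $m$ factors, for all $p$
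  and $m$.  The degree is $(3^p-1)/2-3p$ for one factor, and it is a
  binomial sum for two factors.  The proof eliminates the unique
  variances, counts the critical points of the resulting rational
  function, and removes extraneous solutions that come from Heywood
  cases.  For fixed $m$, the degree grows like $(2m+1)^p$ up to
  polynomial factors.  The same rate is attained by solutions that are
  real and statistically feasible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Factor analysis explains the dependence among many observed variables
by a few hidden ones.  Its likelihood function can have several modes
\cite{RT}, and the output of standard fitting algorithms can change
with the starting point \cite{FHKT}.  One remedy is to compute all
complex solutions of the likelihood equations and to compare the
feasible ones.  The cost of doing so is governed by the number of
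solutions, which we determine in this paper.

The model with $p$ observed variables and $m$ factors consists of the
normal distributions with covariance matrix
\begin{equation}
  \label{eq:model}
  \Sigma=\Psi+\Lambda\Lambda^T ,
\end{equation}
where $\Lambda$ is a $p\times m$ matrix of loadings and
$\Psi=\diag(\psi_1,\dots,\psi_p)$ holds the positive unique variances.
Given a sample covariance matrix $S$, the log-likelihood function is,
up to constants,
\[
\ell(K)=\log\det K-\tr(SK),\qquad K=\Sigma^{-1}.
\]
The \emph{maximum likelihood (ML) degree} $\ml(p,m)$ is the number of
complex critical points of $\ell$, for generic $S$, among the
invertible smooth points of the Zariski closure of the model.  We
assume that $m\ge1$ and that the model has positive degrees of freedom,
\[
\df(p,m)=\binom{p-m+1}{2}-p>0 .
\]
If $\df(p,m)\le0$, the model is Zariski dense \cite{DSS} and its ML
degree is one.

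\begin{example}
  \label{ex:57}
  The smallest case is $p=4$, $m=1$.  Drton, Sturmfels and Sullivant
  \cite{DSS} proposed the algebraic study of ML estimation in factor
  analysis, and began it by computing that the likelihood equations of
  this model have $57$ complex solutions.  We will find $\ml(4,1)=28$.
  In the parameters $(\Psi,\Lambda)$, each of these $28$ covariance
  matrices appears twice, with loadings $\pm\Lambda$, and $\Lambda=0$
  gives one more solution.  The total is $2\cdot28+1=57$.
\end{example}

Later work has treated other small cases.  Gross, Petrovi\'c, Richards
and Stasi \cite{GPRS} show that the solutions form a curve for two
variables and one factor.  Fukasaku, Hirose, Kabata and Teramoto
\cite{FHKT} solve the equations for given data with Gr\"obner bases.
We know of no earlier formula in $p$, even for a single factor.

Our approach follows the one that Gross, Drton and Petrovi\'c
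\cite{GDP} used for variance component models.  They eliminate the
parameters that can be solved for, find the degree of the rational
equation that remains, and subtract what is lost to cancellation.  We
eliminate $\Psi$, which leaves a rational function of
$\Lambda\Lambda^T$.  Its degree is computed in a perturbed form, where
nothing cancels.  When the perturbation is removed, each observed
variable can absorb solutions in three ways.

The answer is stated as a sum over \emph{chains}.  A chain
$\pi=(\beta_1,\dots,\beta_q)$, $q\ge0$, is a sequence of disjoint
subsets of $\{1,\dots,m\}$, each of size one or two.  Let $I=I(\pi)$ be
their union.  Write $a\prec b$ if $a\in\beta_k$ and $b$ lies in a later
block or outside $I$.  In variables $x_1,\dots,x_m$, put $w_k=2x_a$ if
$\beta_k=\{a\}$, put $w_k=x_a+x_b$ if $\beta_k=\{a,b\}$ has size two,
and put $w_{q+1}=0$.  Define
\begin{align*}
  \rho_\pi&=\prod_{b\notin I}(1+x_b)\Bigg(\prod_{a\in I}x_a+
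  \sum_{k=1}^q\ \prod_{a\in\beta_1\cup\dots\cup\beta_{k-1}}x_a
  \prod_{b\in\beta_{k+1}\cup\dots\cup\beta_q}(1-x_b)\Bigg),\\
  \sigma_I&=\sum_{I'\subseteq I}\ \prod_{\substack{a\le b\\ a,b\in I'}}
  \frac{x_a+x_b}{1-x_a-x_b}\prod_{\substack{a\in I\setminus I'\\ b\in I'}}
  \frac{x_a+x_b}{x_b-x_a},\\
  \chi_\pi&=\prod_{\substack{a\prec b\\ b\in I}}(1+x_a-x_b)
  \prod_{\substack{a<b\\ \{a,b\}\not\subseteq I}}(1+x_a+x_b),\\
  \eta_\pi&=\prod_{k=1}^q(w_k-w_{k+1})\prod_{a\prec b}(x_a-x_b)
  \prod_{\substack{\beta_k=\{a,b\}\\ a<b}}\big(-(x_a-x_b)^2\big)
  \prod_{\substack{a\le b\\ a,b\notin I}}(-x_a-x_b).
\end{align*}
We will see that the sum over all chains
\[
\Xi_{p,m}=\sum_\pi\frac{\rho_\pi^{\,p}\,\sigma_{I(\pi)}}{\chi_\pi\,\eta_\pi}
\]
is a power series.  With brackets denoting a coefficient, set
$\nu(p,0)=1$ and
\begin{equation}
  \label{eq:nu}
  \nu(p,m)=\frac1{m!}\,\big[(x_1\cdots x_m)^{p-1}\big]\
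  \Xi_{p,m}\prod_{a\ne b}(x_a-x_b).
\end{equation}

\begin{theorem}
  \label{thm:main}
  If $\df(p,m)>0$, then the factor analysis model has ML degree
  \[
  \ml(p,m)=\sum_{j=0}^m(-3)^j\binom pj\,\nu(p-j,m-j).
  \]
\end{theorem}

The number of terms depends on $m$ only.  For one and two factors the
coefficients can be extracted by hand.

\begin{corollary}
  \label{cor:small}
  For $p\ge4$ and $p\ge5$, respectively,
  \begin{align*}
    \ml(p,1)&=\frac{3^p-1}{2}-3p,\\
    \ml(p,2)&=\frac{p\,5^{p-1}}2
    -\sum_{i=1}^{p-1}i\binom{2i}{i}\binom p{i+1}
    -\frac{(2p+1)3^p-18p^2+12p-1}{4}.
  \end{align*}
\end{corollary}

\begin{example}
  For $p=4,5,6,7$, the one-factor model has ML degree $28$, $106$,
  $346$, $1072$.  For $p=5,6,7$, the two-factor model has ML degree
  $272$, $3040$, $23880$.  The number $272$ belongs to the hypersurface
  defined by the classical pentad.
\end{example}

Our second result gives the rate of growth for every $m$.  Call a
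critical point \emph{feasible} if it has the form \eqref{eq:model} with
$\Lambda$ real and all $\psi_i>0$.

\begin{theorem}
  \label{thm:growth}
  For each $m\ge1$ there is a constant $C_m>0$ such that, for all
  large~$p$,
  \[
  C_m\,p^{-m/2}(2m+1)^p\ \le\ \ml(p,m)\ \le\ (2p+1)^m(2m+1)^p .
  \]
  The lower bound also holds for the number of feasible critical
  points, for all $S$ in a nonempty open set of positive definite
  matrices.
\end{theorem}

Computing ML degrees as Chern numbers on a compactification goes back
to \cite{CHKS}.  Complete quadrics were brought to Gaussian models in
\cite{MMW,MMMSV}, and \cite{Man} applies them to generic linear
covariance models of dimension at most four.  Those papers use quadrics
in as many variables as are observed.  Ours have only $m$ variables.

Section~\ref{sec:equations} sets up the likelihood equations and their
perturbation.  Theorem~\ref{thm:main} is proved in
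Section~\ref{sec:extraneous}, which removes the extraneous solutions,
and Section~\ref{sec:perturbed}, which shows that the perturbed
equations have $\nu(p,m)$ solutions.  Corollary~\ref{cor:small} is
derived in Section~\ref{sec:small} and Theorem~\ref{thm:growth} in
Section~\ref{sec:growth}.  We close with open questions in
Section~\ref{sec:conclusion}.

\section{The likelihood equations}
\label{sec:equations}

Matrices are complex unless stated otherwise.  Put $n=\binom{p+1}2$ and
$r=p-m$, and note that $\df(p,m)>0$ and $m\ge1$ force $r\ge3$.  Let
$\mathcal O_m$ be the manifold of symmetric $p\times p$ matrices of
rank $m$.  Its conormal space at $H$ consists of the symmetric matrices
$A$ with $AH=0$.

\subsection{The model equations}

By the Woodbury identity, the inverses of the matrices \eqref{eq:model}
are dense in the variety $\mathcal F$ that is the closure of
\[
\{K=D-H:\ D=\diag(d_1,\dots,d_p),\ H\in\mathcal O_m\},
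\]
and $D=\Psi^{-1}$.  The gradient of $\ell$ is $A=K^{-1}-S$.  Consider
the equations
\begin{equation}
  \label{eq:closed}
  \rk H\le m,\qquad \rk A\le r,\qquad AH=0,\qquad \diag A=0 .
\end{equation}
When $\rk H=m$, they say that $(D,H)$ is a critical point of $\ell$ on
$\C^p\times\mathcal O_m$.  The next result allows $m=0$, where the ML
degree is one.  It is closely related to the generic identifiability
theorem of \cite{BtB}.

\begin{proposition}
  \label{prop:generic}
  Let $r\ge3$ and $\df(p,m)>0$.  For generic $S$, the equations
  \eqref{eq:closed} have exactly $\ml(p,m)$ solutions $(D,H)$ with $K$
  invertible, and distinct solutions have distinct $K$.  Each has
  $\rk H=m$ and $\rk A=r$, is a nondegenerate critical point, and lies
  in any dense Zariski open subset of $\C^p\times\mathcal O_m$ fixed in
  advance.
\end{proposition}

\begin{proof}
  Let $\mathcal N$ be the set of pairs $(H,A)$ of symmetric matrices
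  satisfying \eqref{eq:closed}.  The first three conditions define the
  conormal variety of $\overline{\mathcal O}_m$, which is irreducible of
  dimension $n$.  So all components of $\mathcal N$ have dimension at
  least $n-p$.

  The pairs with $A=0$ have dimension $n-p-\df(p,m)$.  Suppose instead
  that $A$ has rank $r'>0$ and $j$ zero rows.  Then $r'\ge2$, and $A$ is
  the Gram matrix of $p-j$ nonzero isotropic vectors that span
  $\C^{r'}$.  Such matrices have dimension $(p-j)(r'-1)-\binom{r'}2$.
  For each, $H$ ranges over the elements of rank at most $m$ in
  $S^2(\ker A)$.  These pairs therefore have dimension
  \[
  n-p-j(r'-1)-\binom{r-r'+1}2 .
  \]
  Only the stratum $j=0$, $r'=r$ reaches $n-p$, and it is irreducible
  because $r\ge3$.  Hence $\mathcal N$ is irreducible of dimension
  $n-p$.

  The fibre of $\mathcal N$ over each $H\in\mathcal O_m$ is a linear
  space of dimension at least $\df(p,m)$, and
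  $\dim\mathcal O_m+\df(p,m)=n-p$.  So the generic fibre has dimension
  exactly $\df(p,m)$.  It follows that $(D,H)\mapsto K$ is generically
  an immersion, and that $(D,H,A)\mapsto(K,A)$ maps
  $\C^p\times\mathcal N$ dominantly to the conormal variety of
  $\mathcal F$.  This map is birational.  Indeed, $D-H=D'-H'$ and
  $AH=AH'=0$ give $A(D-D')=0$, and a generic $A$ has no zero row.
  Finally, $S=K^{-1}-A$ defines a rational map between irreducible
  varieties of dimension $n$.  Its generic fibre is finite and reduced
  and lies in any given dense open set.
\end{proof}

\subsection{Eliminating the unique variances}

For $\varepsilon,\delta\in\C^p$, consider the perturbed log-likelihood
function
\[
\Phi(D,H)=\ell(D-H)+\sum_{i=1}^p(\varepsilon_i\log d_i+\delta_id_i)
\]
on the part of $(\C^*)^p\times\mathcal O_m$ where $K$ is invertible.
It is critical when $AH=0$ and $d_iA_{ii}=-\varepsilon_i-\delta_id_i$.
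As $AH=0$ implies $KA=DA$, these equations are equivalent to
\begin{equation}
  \label{eq:perturbed}
  (KS-\Id)H=0,\qquad (KS)_{ii}=1+\varepsilon_i+\delta_id_i .
\end{equation}
Put $a_i=1+\varepsilon_i$ and $c_i=s_{ii}-\delta_i$.  We compare $\Phi$
with the function
\[
F(M)=\log\det(S-M)-\sum_{i=1}^pa_i\log(c_i-M_{ii}).
\]
For $\varepsilon=\delta=0$ and $M=\Lambda\Lambda^T$, this is the
logarithm of Howe's criterion \cite{Howe}, the determinant of the
partial correlation matrix.  Writing $N=S-M$, its gradient is
\begin{equation}
  \label{eq:xi}
  \xi=D-N^{-1},\qquad\text{where } d_i=\frac{a_i}{c_i-M_{ii}} .
\end{equation}

\begin{proposition}
  \label{prop:eliminate}
  Let $S,\varepsilon,\delta$ be generic.  The critical points of $\Phi$,
  and those of $F$ on $\mathcal O_m$, are nondegenerate, and the two
  sets have the same finite cardinality $\tilde\nu(p,m)$.  For each $l$,
  the matrix $\xi$ has rank $p-l$ at all critical points of $F$ on
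  $\mathcal O_l$.
\end{proposition}

\begin{proof}
  Given a solution of \eqref{eq:perturbed}, put $\xi=K-S^{-1}$.  The
  first equation reads $\xi SH=0$, and it implies
  \begin{equation}
    \label{eq:product}
    KS(H+S^{-1})=(\Id+\xi S)(H+S^{-1})=D .
  \end{equation}
  So $N=(H+S^{-1})^{-1}$ exists, and $\xi=D-N^{-1}$.  The matrix
  $M=S-N=SHN$ has rank $m$ and satisfies $\xi M=0$.  Since $KS=DN$, the
  second equation in \eqref{eq:perturbed} becomes $d_i(c_i-M_{ii})=a_i$.
  Thus $M$ is critical for $F$.  These steps can be reversed, starting
  from $H=N^{-1}-S^{-1}$; then \eqref{eq:product} shows that $K$ is
  invertible.

  The gradients of $\Phi$ and $F$ are submersions in the parameters
  $(S,\delta)$ and $S$, respectively.  Generic smoothness gives
  nondegeneracy, and hence finiteness.  The tuples $(M,S,a,c)$ with $M$
  critical on $\mathcal O_l$ are parametrized by $M$, $D$, $c$ and a
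  conormal vector $\xi$.  They form an irreducible variety of dimension
  $n+2p$, on which $\xi$ generically has rank $p-l$.  This is also the
  dimension of the space of parameters $(S,a,c)$, so the last claim
  follows.
\end{proof}

\section{Proof of formula for ML degree}
\label{sec:extraneous}

We replace $(\varepsilon,\delta)$ by $(t\varepsilon,t\delta)$, with
$S,\varepsilon,\delta$ generic, and follow the $\tilde\nu(p,m)$ critical
points of $\Phi$ as $t\to0$.  Along each branch, every $d_i$ has a limit
in $\mathbb P^1$.  Let $J_0$ and $J_\infty$ be the sets of indices with
limit $0$ and $\infty$, and let $R$ be the set of remaining indices.
The indices in $J_\infty$ are Heywood cases, $\psi_i\to0$.  We write
$e_1,\dots,e_p$ for the standard basis.

\begin{lemma}
  \label{lem:limit}
  Along each branch, $K$ tends to an invertible matrix $K_0$.  Moreover,
  $SK_0e_i=e_i$ for $i\in J_0$, and $K_0Se_i=e_i$ for $i\in J_\infty$.
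\end{lemma}

\begin{lemma}
  \label{lem:mult}
  Given disjoint sets $J_0,J_\infty$ with $j$ elements in total, the
  number of branches with these sets is $2^{|J_\infty|}\ml(p-j,m-j)$ if
  $j\le m$, and zero otherwise.
\end{lemma}

Summing over $J_0$ and $J_\infty$ gives
\[
\tilde\nu(p,m)=\sum_{j=0}^m3^j\binom pj\ml(p-j,m-j).
\]
Since $\df(p-j,m-j)=\df(p,m)+j$, the same relation holds for each pair
$(p-j,m-j)$.  Binomial inversion now yields Theorem~\ref{thm:main}, once
we have shown in Section~\ref{sec:perturbed} that $\tilde\nu=\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
  Let $S$ vary near its generic value.  A branch is then meromorphic in
  $(t^{1/k},S)$ for some $k$.  Each of $\det K,d_1,\dots,d_p$ is a power
  of $t^{1/k}$ times a holomorphic unit, so the derivatives of their
  logarithms with respect to $S$ stay bounded as $t\to0$.  Summing the
  second equation in \eqref{eq:perturbed} over $i$ shows that the
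  critical value of $\Phi$ is
  \[
  \log\det K+t\sum_i\varepsilon_i\log d_i-p-t\sum_i\varepsilon_i .
  \]
  As we are at a critical point, the gradient of this value with respect
  to $S$ is $-K$.  Hence $K$ is bounded and has a limit $K_0$.

  The first equation in \eqref{eq:perturbed} can be written as
  \begin{equation}
    \label{eq:riccati}
    (KS-\Id)D=(KS-\Id)K ,
  \end{equation}
  and the right side is bounded and symmetric.  Boundedness gives
  $K_0Se_i=e_i$ for $i\in J_\infty$.  Symmetry gives
  $(KS)_{li}d_i=(KS)_{il}d_l$, so $(SK_0)_{li}=0$ for $i\in J_0$ and
  $l\notin J_0$.  Thus $SK_0$ preserves the coordinate subspace
  $\C^{J_0}$.  The columns $i\in J_0$ of \eqref{eq:riccati} give
  $K_0SK_0e_i=K_0e_i$, so $SK_0$ is idempotent on $\C^{J_0}$.  Its
  diagonal entries there equal one by \eqref{eq:perturbed}.  An
  idempotent of full trace is the identity, so $SK_0e_i=e_i$ for
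  $i\in J_0$.

  Now let $K_0y=0$.  For $i\in J_\infty$ we have $y_i=y^TK_0Se_i=0$.
  For $i\in R$, multiplying column $i$ of \eqref{eq:riccati} by $y^T$
  and passing to the limit also gives $y_i=0$.  Hence $y\in\C^{J_0}$ and
  $y=SK_0y=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
  Put $J=J_0\cup J_\infty$.  By Lemma~\ref{lem:limit}, the block
  $(K_0)_{J_0J_0}=(S^{-1})_{J_0J_0}$ is invertible.  So
  $H_{JJ}=D_J-K_{JJ}$ is invertible for small $t$, which forces
  $j\le m$.  The Schur complement $\tilde H$ of this block in $H$ has
  rank $m-j$, and
  \begin{equation}
    \label{eq:chart}
    K_{RR}=D_R-\tilde H-K_{RJ}(D_J-K_{JJ})^{-1}K_{JR}.
  \end{equation}
  We use two groups of coordinates.  The \emph{boundary coordinates} are
  $d_i$ for $i\in J_0$ and $\psi_i=1/d_i$ for $i\in J_\infty$.  The
  others, denoted $z$, are $D_R$, $\tilde H$ and the rows of $K$ indexed
  by $J$.  Formula \eqref{eq:chart} extends holomorphically to the
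  \emph{boundary}, where all boundary coordinates vanish.  There it
  reads
  \[
  \tilde K:=K_{RR}-K_{RJ_0}K_{J_0J_0}^{-1}K_{J_0R}=D_R-\tilde H .
  \]

  \emph{Critical points on the boundary.}  This step is the usual
  reduction for Heywood cases; compare \cite{Jor}.  Factor the density
  of a normal vector $X$ with precision matrix $K$ into those of
  $X_{J_\infty}$, of $X_R$ given $X_{J_\infty}$, and of $X_{J_0}$ given
  the rest.  The matrix $\tilde K$ is the precision matrix in the middle
  factor.  All other parameters of the three factors are unconstrained.
  In them, $\ell$ has a single, nondegenerate critical point, given by
  least squares and independent of $\tilde K$.  Substituting it leaves
  the log-likelihood of $\tilde K$ for the generic matrix
  \[
  \tilde S=S_{RR}-S_{RJ_\infty}S_{J_\infty J_\infty}^{-1}S_{J_\infty R}.
  \]
  We work where $K$, $K_{J_0J_0}$ and $\tilde K$ are invertible, so that
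  this factorization exists.  By Proposition~\ref{prop:generic}, $\ell$
  has $\ml(p-j,m-j)$ critical points on the boundary.  All are
  nondegenerate, with $D_R$ invertible and
  $A_{RR}=\tilde K^{-1}-\tilde S\ne0$.

  \emph{Each branch tends to one of these points.}  The matrix
  $K_0^{-1}$ agrees with $S$ in the rows $J_\infty$.  Hence $\tilde K$
  is invertible in the limit, and $A_{RR}$ tends to
  $\tilde K^{-1}-\tilde S$.  Along the branch, criticality in $\tilde H$
  and $D_R$ gives $A_{RR}\tilde H=0$, so that $\rk A_{RR}\le r$, and
  $\diag A_{RR}\to0$.  The limit therefore solves \eqref{eq:closed} for
  $(p-j,m-j)$ and $\tilde S$.  By Proposition~\ref{prop:generic}, the
  rank of $\tilde H$ does not drop.  So the limit lies in our chart, and
  it is critical in $z$ by continuity.

  \emph{Multiplicities.}  Differentiate \eqref{eq:chart} at one of these
  critical points.  For $i\in J_0$ we get
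  $\partial\ell/\partial d_i=v^TA_{RR}v$, where $v$ holds the
  coefficients of $X_R$ in the regression of $X_i$ on
  $(X_R,X_{J_\infty})$.  For $i\in J_\infty$ we get
  $\partial\ell/\partial\psi_i=-v^T\tilde KA_{RR}\tilde Kv$, where $v$
  holds the coefficients of $X_i$ in the regression of $X_R$ on
  $X_{J_\infty}$.  The least squares coefficients and $\tilde S$ are
  part of a coordinate system for $S$.  So $v$ is generic given
  $\tilde S$, and none of these derivatives vanishes.

  After clearing denominators, the critical equations of $\Phi$ are
  $\partial\ell/\partial z=O(t)$ and
  \[
  d_i\frac{\partial\ell}{\partial d_i}=-t(\varepsilon_i+\delta_id_i)
  \quad(i\in J_0),\qquad
  \psi_i^2\frac{\partial\ell}{\partial\psi_i}
  =t(\varepsilon_i\psi_i+\delta_i)\quad(i\in J_\infty).
  \]
  This system is holomorphic.  At $t=0$ it has an isolated zero of
  multiplicity $2^{|J_\infty|}$ at the given point.  For $t\ne0$, no
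  nearby solution has a vanishing boundary coordinate.  The nearby
  solutions are thus critical points of $\Phi$, and they are simple by
  Proposition~\ref{prop:eliminate}.
\end{proof}

\section{Proof of formula for perturbed degree}
\label{sec:perturbed}

We now show that $F$ has $\nu(p,m)$ critical points on $\mathcal O_m$.
We express them as the zeros of a section of a vector bundle over a
compact space, show that no further zeros appear, and evaluate the
resulting Chern number.

Write $M=UBU^T$, where $U$ is a $p\times m$ matrix of rank $m$ with rows
$u_i^T$.  With $E=\C^m$, we regard $u_i\in E^*$ and $B\in S^2E$.  The
pair $(U,B)$ is unique up to $\GL_m$.  Put
\[
Q=S^{-1},\qquad G=U^TQU,\qquad v_i=U^TQe_i .
\]
Since $NQU=U(\Id-BG)$, the critical equation $\xi U=0$ says that
$d_iu_i=(\Id-GB)^{-1}v_i$ for all $i$.  Let
$L=\{(u,Bu):u\in E^*\}\subset E^*\oplus E$ be the graph of $B$.  We
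introduce a homogenizing variable $h$ and the unknowns
\begin{equation}
  \label{eq:momenta}
  y_i=\frac{a_ih}{c_i-u_i^TBu_i}\,(u_i,Bu_i)\in L,\qquad
  \Omega=hB(\Id-GB)^{-1}\in S^2E .
\end{equation}
Then $\Gamma=(h\,\Id+G\Omega,\ \Omega)$ maps $E^*$ to $L$, and the
critical equations become
\begin{equation}
  \label{eq:linear}
  y_i=\Gamma v_i,\qquad i=1,\dots,p .
\end{equation}

\subsection{The compactification}

The graph $L$ is a point of the Lagrangian Grassmannian of
$E^*\oplus E$.  Let $\mathcal K$ be obtained from this Grassmannian by
successively blowing up the strict transforms of the loci
$\dim(L\cap E)\ge g$, for $g=m,\dots,2$; compare \cite{Kausz} for a
similar construction.  Near a point with $\dim(L\cap E)=g$, these loci
are the degeneracy loci of a symmetric $g\times g$ matrix of local
coordinates.  So $\mathcal K$ is smooth and projective, and the standard
charts of complete quadrics \cite{Vai,Tha} describe it as follows.

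Choose a decomposition $E=E_1\oplus\dots\oplus E_q\oplus E'$, $q\ge0$,
and nondegenerate $B_k\in S^2E_k$.  For $t\in(\C^*)^q$ and
$B'\in S^2E'$, let
\[
B=\tau_1^{-1}B_1\oplus\dots\oplus\tau_q^{-1}B_q\oplus B',
\qquad \tau_k=t_kt_{k+1}\cdots t_q .
\]
This extends across $t=0$ to a map into $\mathcal K$, called a
\emph{slice}.  The action map from $\GL_m\times\text{slice}$ to
$\mathcal K$ is smooth along $t=0$, and every point of $\mathcal K$ is a
point $(0,B')$ of some slice.  We write $u=(u^1,\dots,u^q,u')$.  A vector
$y=(w,z)\in L$ has the coordinates $y^k=z^k$ and $y'=w'$.  At $t=0$,
\begin{equation}
  \label{eq:L0}
  L=\{(w,z):\ w^1=\dots=w^q=0,\ z'=B'w'\}.
\end{equation}

Let $\mathcal R$ be the closure, over $\mathcal K$, of the set of
$(B,u,y,h)$ that satisfy the first relation in \eqref{eq:momenta} with
nonzero constants $a,c$.  Let $\mathcal C$ be the closure of the set of
$(B,G,\Omega,h)$ that satisfy the second.  Both are invariant under
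$\GL_m$ and under scaling of $(y,\Omega,h)$.  By continuity, $\Gamma$
maps into $L$ at every point of $\mathcal C$.

The quotient $\mathcal X=(\mathcal K\times\{U\})/\GL_m$ is a bundle over
the Grassmannian $\mathrm{Gr}(m,p)$ with fibre $\mathcal K$.  Let
$\mathcal P\to\mathcal X$ be the projective bundle of lines in
$L^{\oplus p}\oplus S^2E\oplus\C$, with homogeneous coordinates
$(y_1,\dots,y_p,\Omega,h)$.  The maps $U\mapsto u_i$ and $U\mapsto G$ are
submersions.  Pulling back $\mathcal R$, once for each $i$, and
$\mathcal C$ gives $p+1$ subvarieties of $\mathcal P$.  Let $\mathcal Z$
be their intersection.

\begin{lemma}
  \label{lem:fibre}
  Over a point $(0,B')$ of a slice, the fibre of $\mathcal R$ is the
  union of the following varieties, each of dimension $m+1$ and
  multiplicity one:
  \begin{align*}
    \mathcal R^0:\quad&u^1=\dots=u^q=0,\quad y'=\kappa u',\quad
    \kappa(c-u'^TB'u')=ah\quad\text{for some }\kappa\in\C;\\
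    \mathcal R^k:\quad&u^l=0\ (l<k),\quad y^l=0\ (l>k),\quad y'=0,\\
    &B_ku^k\wedge y^k=0,\quad u^k\cdot y^k=-ah,
    \qquad\qquad k=1,\dots,q .
  \end{align*}
\end{lemma}

\begin{lemma}
  \label{lem:boundary}
  For generic $a,c,Q$, every solution of \eqref{eq:linear} on
  $\mathcal Z$ has $h\ne0$ and $B$ finite and invertible, and it comes
  from a critical point of $F$ on $\mathcal O_m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
  On the slice, define the regular function
  \[
  \kappa=\Big(ah+\sum_ku^k\cdot y^k+u'^TB'y'\Big)\Big/c .
  \]
  Where \eqref{eq:momenta} holds, $\kappa=ah/(c-u^TBu)$.  So on
  $\mathcal R$ we have
  \[
  \tau_ky^k=\kappa B_ku^k,\qquad y'=\kappa u' .
  \]
  A point of the fibre with $\kappa\ne0$ or $q=0$ lies in
  $\mathcal R^0$.  Suppose $\kappa=0$ and $q\ge1$, and approach the point
  along an arc on which $\kappa$ and the $t_k$ are nonzero.  Since
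  $\tau_l/\tau_{l+1}\to0$, there is a $k$ such that $\tau_l/\kappa\to0$
  for $l<k$ and $\tau_l/\kappa\to\infty$ for $l>k$.  The point then lies
  in $\mathcal R^k$.

  Near a general point of $\mathcal R^0$, the variety $\mathcal R$ is
  freely parametrized by $t$, $B'$, the $y^l$, $u'$ and $\kappa$.  Near
  a general point of $\mathcal R^k$, it is freely parametrized by $t$,
  $B'$, the $y^l$ with $l\le k$, the $u^l$ with $l>k$, $u'$ and the
  nonzero ratio $\tau_k/\kappa$.  In both cases the displayed equations
  determine the other coordinates, including $h$.  Hence all $q+1$
  varieties occur, and $\mathcal R$ is smooth over the slice at their
  general points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
  Place the solution at $t=0$ in a slice.  We will use that
  $\sum_iu_iv_i^T=G$.

  \emph{The case $h\ne0$, $q\ge1$.}  Scale to $h=1$ and let
  $g=m-\dim E'\ge1$.  By \eqref{eq:linear}, the sum
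  $\sum_i\sum_ku_i^k\cdot y_i^k$ is the trace of the upper left
  $g\times g$ block of $G\Omega$.  By \eqref{eq:L0}, the first $g$ rows
  of $\Id+G\Omega$ vanish, so this trace is $-g$.  By
  Lemma~\ref{lem:fibre}, the $i$th summand is $0$ or $-a_i$.  Thus some
  of the $a_i$ add up to $g$, which is impossible for generic $a$.

  \emph{The case $h\ne0$, $q=0$.}  Here $B$ is finite.
  Lemma~\ref{lem:fibre} gives $c_i\ne u_i^TBu_i$ and the first relation
  in \eqref{eq:momenta}.  As $\Gamma$ maps into $L$, we have
  $(\Id-BG)\Omega=hB$.  A vector $z$ with $z^T(\Id-BG)=0$ then has
  $z^TB=0$, so $z=0$.  Hence \eqref{eq:momenta} holds, and $\xi U=0$.
  So $M$ is critical on $\mathcal O_l$ for $l=\rk B$, and
  $\rk\xi\le p-m$.  Proposition~\ref{prop:eliminate} gives $l=m$.

  \emph{The case $h=0$.}  Fix $a$ and $c$, and suppose that there are
  such solutions for generic $Q$.  Then there is a holomorphic family of
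  them, parametrized by an open set of matrices $Q$.  After shrinking
  this set and acting by $\GL_m$, we may assume that the family lies in
  $\{t=0\}$ in one slice, that each $(u_i,y_i)$ stays in one component
  from Lemma~\ref{lem:fibre}, and that $\Omega$ has constant rank.  Let
  $\mathrm d$ denote the differential along the family.

  Each pair $(u,y)=(u_i,y_i)$ satisfies
  \begin{equation}
    \label{eq:rowform}
    \sum_ky^k\cdot\mathrm du^k+y'^TB'\,\mathrm du'
    +\tfrac12u'^T\mathrm dB'\,y'=0 .
  \end{equation}
  Indeed, on $\mathcal R^0$ the left side is
  $\frac\kappa2\,\mathrm d(u'^TB'u')$, and either $\kappa\equiv0$ or
  $u'^TB'u'\equiv c$.  On $\mathcal R^k$ it is $y^k\cdot\mathrm du^k$.
  If $y^k\not\equiv0$, write $u^k=\mu B_k^{-1}y^k$ and
  $f=y^k\cdot B_k^{-1}y^k$.  Then $\mu f\equiv0$, so
  $y^k\cdot\mathrm du^k=f\,\mathrm d\mu+\frac\mu2\,\mathrm df=0$.
  Summing \eqref{eq:rowform} over $i$ and using \eqref{eq:linear} gives
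  \begin{equation}
    \label{eq:sumform}
    2\tr(\Omega U^TQ\,\mathrm dU)+\tr\big((G\Omega G)'\,\mathrm dB'\big)=0,
  \end{equation}
  where the prime denotes the block that belongs to $E'$.

  Next, let $z,\bar z$ be holomorphic vectors in the range of $\Omega$.
  Since $\Gamma$ maps into $L$, the vector $w=Gz$ has $w^k=0$ for all
  $k$, and $z'=B'w'$.  The same holds for $\bar w=G\bar z$.
  Differentiating $\bar z^TGz=\bar w'^TB'w'$ and using these relations
  gives $\bar z^T\mathrm dG\,z+\bar w'^T\mathrm dB'\,w'=0$.  As $\Omega$
  is symmetric, it follows that
  \[
  \tr(\Omega\,\mathrm dG)+\tr\big((G\Omega G)'\,\mathrm dB'\big)=0 .
  \]
  Subtracting \eqref{eq:sumform} leaves
  $\tr(U\Omega U^T\mathrm dQ)=0$.  Since $Q$ varies freely,
  $\Omega=0$.  Then \eqref{eq:linear} gives $y_i=0$ for all $i$, so all
  homogeneous coordinates vanish.  This is a contradiction.
\end{proof}

\subsection{The Chern number}

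The $pm$ equations \eqref{eq:linear} satisfy $\binom m2$ relations.  For
finite $B$, let $\mathcal S\subset E^*\otimes L$ be the span of the
tensors $u\otimes(u,Bu)$, which is a copy of $S^2E^*$.  It extends to a
subbundle over $\mathcal K$.  To see this, take $u\in E_k^*$ and let
$\bar u$ belong to the same or a later summand.  The image of the
product $u\bar u$, multiplied by $\tau_k$, is regular on the slice.  At
$t=0$ it equals $u\otimes B_k\bar u+\bar u\otimes B_ku$ in the first case
and $\bar u\otimes B_ku$ in the second.  Together with the symmetric
tensors in $E'^*\otimes E'^*$, these limits span a space of dimension
$\binom{m+1}2$.

Put $\mathcal Q=(E^*\otimes L)/\mathcal S$.  Let $\mathcal E$ be the
kernel of the surjection
\[
L^{\oplus p}\to\mathcal Q,\qquad (y_i)\mapsto\sum_iu_i\otimes y_i .
\]
Its rank is $pm-\binom m2=\dim\mathcal X$.  We have
$u\otimes y\in\mathcal S$ on $\mathcal R$.  On $\mathcal C$ we have
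$(\Id\otimes\Gamma)G\in\mathcal S$, because $(\Id-GB)^{-1}G$ is
symmetric.  Hence $(y_i-\Gamma v_i)_i$ is a section of
$\mathcal E\otimes\mathcal O_{\mathcal P}(1)$ on $\mathcal Z$.

By Lemma~\ref{lem:boundary}, its zeros are the critical points of $F$.
Near them, the $p+1$ subvarieties meet transversally, $\mathcal Z$ is an
open subset of $\mathcal O_m$, and the section is the differential of
$F$.  The zeros are therefore simple.  So $\tilde\nu(p,m)$ is the degree
of the product of the $p+1$ classes with the top Chern class of
$\mathcal E\otimes\mathcal O_{\mathcal P}(1)$; see
\cite[\S8.1, \S14.1]{Ful}.

Let $[\mathcal R]$ and $[\mathcal C]$ be the classes of the two
varieties in $\GL_m\times\C^*$-equivariant cohomology, with the weight
of the scaling action set to one.  The class $[\mathcal R]$ does not
depend on $a$ and $c$, as the next proof shows.  Integration over the
fibres of $\mathcal P$ divides by the total Chern class
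$c(L)^p\,c(S^2E)$.  Since $c(\mathcal E)=c(L)^p/c(\mathcal Q)$, we obtain
\begin{equation}
  \label{eq:integral}
  \tilde\nu(p,m)=\int_{\mathcal X}
  \frac{[\mathcal R]^p}{c(\mathcal Q)}\cdot\frac{[\mathcal C]}{c(S^2E)} .
\end{equation}
Let $T\subset\GL_m$ be the diagonal torus, with weights $x_1,\dots,x_m$
on $E^*$.

\begin{lemma}
  \label{lem:local}
  The fixed points of $T$ on $\mathcal K$ correspond to the chains
  $\pi$.  At $\pi$, the tangent space has Euler class $\eta_\pi$, and
  the classes $[\mathcal R]$, $c(\mathcal Q)$ and
  $[\mathcal C]/c(S^2E)$ restrict to $\rho_\pi$, $\chi_\pi$ and
  $\sigma_{I(\pi)}$.
\end{lemma}

By the localization formula \cite{EG}, the integral of a class over
$\mathcal K$ is the sum of its restrictions to the fixed points, each
divided by the Euler class.  So the integrand of \eqref{eq:integral}
pushes forward to $\mathrm{Gr}(m,p)$ as $\Xi_{p,m}$, which is therefore
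a symmetric power series.  Here the $x_a$ become the Chern roots of the
dual tautological bundle.  The integral over $\mathrm{Gr}(m,p)$ of a
symmetric series $f$ is $1/m!$ times the coefficient of
$(x_1\cdots x_m)^{p-1}$ in $f\prod_{a\ne b}(x_a-x_b)$.  Thus
$\tilde\nu(p,m)=\nu(p,m)$, which completes the proof of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
  At a fixed point, $B'=0$, the $E_k$ can be taken to be coordinate
  subspaces, and each $B_k$ is a weight vector.  A nondegenerate weight
  vector is the square of a basis vector or the product of two of them.
  This gives the blocks $\beta_k$ of a chain.  The coordinate $t_k$ has
  weight $w_k-w_{k+1}$, and the entries of $B'$ have weights $-x_a-x_b$.
  The tangent space to the $\GL_m$-orbit has the weights $x_a-x_b$ for
  $a\prec b$, and $\pm(x_a-x_b)$ for each block $\{a,b\}$ of size two.
  The product of all these weights is $\eta_\pi$.

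  The weights of $L$ are $-x_a$ for $a\in I$ and $x_b$ for $b\notin I$.
  By the description of $\mathcal S$ at $t=0$, each pair of distinct
  indices contributes one weight to $\mathcal Q$.  It is $x_a-x_b$ if
  $a\prec b\in I$, it is $x_a+x_b$ if $\{a,b\}\not\subseteq I$, and it
  is zero if $\{a,b\}$ is a block.  Hence $c(\mathcal Q)$ restricts to
  $\chi_\pi$.

  The components in Lemma~\ref{lem:fibre} are complete intersections at
  the fixed point, so their classes are the products of the weights of
  their equations.  The coordinate $u_a$ has weight $x_a$, while $y_a$
  has weight $1-x_a$ for $a\in I$ and $1+x_a$ otherwise.  The equation
  for $h$ has weight one.  The condition $B_ku^k\wedge y^k=0$ is empty
  for a block of size one.  For a block $\{a,b\}$ it is $u_ay_a=u_by_b$,
  again of weight one.  Adding the classes of
  $\mathcal R^0,\dots,\mathcal R^q$ gives $\rho_\pi$.

  It remains to treat $\mathcal C$.  Near the fixed point and $G=0$,
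  let $Z$ be the Schur complement in $B^{-1}-G$ that is indexed by $I$.
  It is regular on the slice and equals $-G_{II}$ at the fixed point, so
  it can replace $G_{II}$ as a coordinate.  Block inversion shows that
  $Z\Omega_{II}=h\,\Id$, and that the other blocks of $\Omega$ are
  regular functions of $t,B',G,\Omega_{II},h$.  Their weights cancel
  against $c(S^2E)$.  We are left with the class of the closure of
  $\{\Omega_{II}=hZ^{-1}\}$, divided by
  $\prod_{a\le b\in I}(1-x_a-x_b)$.

  This class equals the class of the section $h=0$ inside that
  hyperplane.  The section is the union of the conormal varieties of the
  loci of matrices $Z$ of fixed rank.  Each has multiplicity one: near
  its general point, the variety is parametrized up to congruence by
  $Z=Z_1\oplus h\Omega_2^{-1}$ and $\Omega_{II}=hZ_1^{-1}\oplus\Omega_2$.
  As in \cite{BR}, each conormal variety is the birational image of the
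  vector bundle with fibre $S^2W\oplus S^2W^\perp$ over a Grassmannian
  of subspaces $W$.  Localize on these Grassmannians.  The coordinate
  subspace $W$ indexed by $I\setminus I'$ contributes exactly the term
  $I'$ of $\sigma_I$.
\end{proof}

\section{One and two factors}
\label{sec:small}

We prove Corollary~\ref{cor:small} by evaluating \eqref{eq:nu}.  For
$m=1$ there are two chains, and both have $\rho_\pi=1+x$.  Hence
\[
\Xi_{p,1}=\frac{(1+x)^p}{-2x}+\frac{(1+x)^p}{2x(1-2x)}
=\frac{(1+x)^p}{1-2x},\qquad \nu(p,1)=\frac{3^p-1}2 .
\]

For $m=2$, put $e=x_1+x_2$, $P=x_1x_2$ and
$\Delta=(1-2x_1)(1-2x_2)$.  Then
$\sigma=\sigma_{\{1,2\}}=(1-e+4P)/((1-e)\Delta)$.  The six chains give
\begin{multline*}
  -(x_1-x_2)^2\,\Xi_{p,2}=\frac{(1+e+P)^p}{1+e}
  \Big(\frac e{4P}-\frac1e+\frac{(x_1-x_2)^2}{2P\Delta}\Big)
  +\frac{(1+P)^p\sigma}{e}\\
  -\frac{(1+x_1-x_2+P)^p\sigma}{4x_2(1+x_1-x_2)}
  -\frac{(1+x_2-x_1+P)^p\sigma}{4x_1(1+x_2-x_1)} .
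\end{multline*}
We need the coefficient of $P^{p-1}$.  In each term, the part of total
degree $2p-2$ is a Laurent polynomial, so the terms can be treated
separately.

The series $(1+e+P)^p/(1+e)$ has no terms of degree $2p-1$, so the
first two summands in the bracket contribute nothing.  For the third,
substitute $x_a=z_a/(1-z_a)$.  With $g(z)=1/((1-z)(1-3z))$, its
contribution becomes
\[
\big[(z_1z_2)^p\big]\ \frac{(z_1-z_2)^2g(z_1)g(z_2)}{2(1-z_1z_2)}
=-\sum_{k=1}^p3^{k-1}=-\frac{3^p-1}2 .
\]

Next, we have
\[
\frac\sigma e=\frac1e+\frac1{1-e}
+\frac1{1-4P}\Big(\frac2\Delta-\frac1{1-e}\Big).
\]
The terms of $1/(1-e)$ and $1/\Delta$ that are powers of $P$ sum to
$(1-4P)^{-1/2}$ and $(1-4P)^{-1}$.  So $(1+P)^p\sigma/e$ contributes
\[
[P^{p-1}]\,(1+P)^p\Big(\frac2{(1-4P)^2}-\frac{4P}{(1-4P)^{3/2}}\Big)
=2p\,5^{p-1}-2\sum_ii\binom{2i}i\binom p{i+1}.
\]

Each of the last two terms contributes $-\frac14\sum_k\binom pk\gamma_k$,
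where $\gamma_k$ is the coefficient of $x_1^{k-1}x_2^k$ in
$(1+x_1-x_2)^{k-1}\sigma$.  Summing the geometric series and taking the
residue in $x_1$ gives, for $|t|\ll|x|\ll1$,
\[
\sum_{k\ge1}\gamma_kt^{k-1}=\frac1{2\pi\mathrm i}\oint
\frac{1+4tx/(x-2t)}{x(1-2x)(x+2tx-3t)}\,\mathrm dx=\frac2{(1-4t)^2},
\]
as $x=1/2$ is the only pole outside the contour.  Hence
$\gamma_k=2k\,4^{k-1}$, and the two terms together contribute
$-p\,5^{p-1}$.  Adding up and dividing by two, we find
\[
\nu(p,2)=\frac{p\,5^{p-1}}2-\frac{3^p-1}4
-\sum_ii\binom{2i}i\binom p{i+1}.
\]
Corollary~\ref{cor:small} now follows from Theorem~\ref{thm:main}.

\section{Growth of the degree and feasible solutions}
\label{sec:growth}

We use the classical form of the likelihood equations \cite{LM}.  If
$\Psi$ and $\Sigma$ are invertible and $V=\Psi^{-1}\Lambda$, they are
equivalent to $SV=\Lambda(\Id+\Lambda^TV)$ and
$\Psi=\diag(S-\Lambda\Lambda^T)$.  Let $\lambda_i,v_i$ now denote the
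rows and $\lambda^{(j)},v^{(j)}$ the columns of $\Lambda,V$.  Consider
the system
\begin{equation}
  \label{eq:lawley}
  v_i=\frac{\lambda_i}{s_{ii}-\lambda_i\cdot\lambda_i},\qquad
  Sv^{(j)}=\theta_j\lambda^{(j)},\qquad
  \theta_j=1+\lambda^{(j)}\cdot v^{(j)} .
\end{equation}
At a solution, $V^TSV$ and $\Lambda^TV$ are symmetric, so $\Lambda^TV$
commutes with $\diag(\theta_j)$.  If the $\theta_j$ are distinct, then
$\Lambda^TV$ is diagonal and the likelihood equations hold.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
  \emph{Upper bound.}  Let $S$ be generic.  By
  Proposition~\ref{prop:generic}, the matrix $\Id+\Lambda^TV$ has
  distinct eigenvalues, different from $0$ and $1$, at each critical
  point.  After a rotation of $\Lambda$, the critical point gives an
  isolated solution of \eqref{eq:lawley}.

  The first equation in \eqref{eq:lawley} defines a variety of dimension
  $m$ in $\C^{2m}$.  Intersect it with generic equations
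  $Y\lambda+Y'v=b$, and put $d=1/(s_{ii}-\lambda\cdot\lambda)$.  Then
  $\lambda=(Y+dY')^{-1}b$, and $d(s_{ii}-\lambda\cdot\lambda)=1$ becomes
  a polynomial equation of degree at most $2m+1$ in $d$.  So the variety
  has degree at most $2m+1$.  The equations for a column can be written
  as $v=\theta S^{-1}\lambda$ and $\theta(1-\lambda^TS^{-1}\lambda)=1$.
  By the same argument, they define a variety of degree at most $2p+1$.
  The number of isolated points of an intersection is at most the
  product of the degrees \cite[Ex.~12.3.1]{Ful}, which gives the bound.

  \emph{Lower bound.}  Take the equicorrelation matrix
  $S=(1+\rho)\Id-\rho\mathbf 1\mathbf 1^T$ with $0<\rho<1/(p-1)$.  It is
  positive definite.  Choose integers $2\le k_1<\dots<k_m$ with
  $2\sum_jk_j\le p$, and put $n_j=2k_j-1$ and $\omega_j=\rho/n_j$.  Let
  the columns of $\Lambda$ have disjoint supports, where column $j$ has
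  $k_j$ entries $\sqrt{\omega_j}$ and $k_j$ entries $-\sqrt{\omega_j}$.
  Then \eqref{eq:lawley} holds with the distinct values
  $\theta_j=(1+\rho)/(1-\omega_j)$, and all $\psi_i$ are positive.

  We claim that these solutions are simple for all but finitely many
  $\rho$.  Since the supports are disjoint, the linearization of
  \eqref{eq:lawley} splits into one system for each column $j$.
  Eliminating $\dot\lambda^{(j)}$ leaves
  \[
  \alpha_i\dot v_{ij}=\rho\sum_l\dot v_{lj}+\lambda_{ij}\dot\theta_j,
  \qquad
  \dot\theta_j=\frac2{1+\omega_j}\sum_i\lambda_{ij}\dot v_{ij}.
  \]
  Here $\alpha_i=2(1+\rho)\omega_j/(1+\omega_j)$ on the support of
  column $j$, and
  $\alpha_i=(1+\rho)(\lambda_i\cdot\lambda_i-\omega_j)/(1-\omega_j)$
  elsewhere.  All $\alpha_i$ are nonzero.  Dividing by $\alpha_i$ and
  summing over $i$ gives
  $(\rho\sum_i\alpha_i^{-1}-1)\sum_l\dot v_{lj}=0$.  Now
  \[
  (1+\rho)\Big(\rho\sum_i\alpha_i^{-1}-1\Big)
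  =(1-\rho/n_j)\,C+k_j(n_j+\rho)-1-\rho
  \]
  for a constant $C$ that does not depend on $\rho$.  The right side
  takes the value $n_j^2-1\ne0$ at $\rho=n_j$, so it has at most one
  root.  Away from that root, $\sum_l\dot v_{lj}=0$.  The second
  equation then reads $\dot\theta_j=2k_j\dot\theta_j/(1+\rho)$.  Hence
  $\dot\theta_j=0$ and $\dot v^{(j)}=0$, which proves the claim.

  By the implicit function theorem, all these solutions persist as
  feasible critical points for real matrices near $S$.  Two of them give
  the same pair $(\Psi,\Lambda\Lambda^T)$ only if they differ by the
  signs of the columns.  The number of pairs is therefore
  \[
  2^{-m}\sum_{k_1<\dots<k_m}\frac{p!}{(p-2\sum_jk_j)!\ \prod_j(k_j!)^2}.
  \]
  By Stirling's formula, each term with all $|k_j-p/(2m+1)|\le\sqrt p$ is
  at least a constant times $p^{-m}(2m+1)^p$.  The number of such terms
  is of order $p^{m/2}$.  Finally, real matrices near $S$ are Zariski
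  dense.  By Proposition~\ref{prop:generic}, for generic ones these
  pairs give distinct covariance matrices that count towards $\ml(p,m)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} determines the ML degree of every exploratory
factor analysis model.  In the one-way layout of \cite{GDP}, the degree
is linear in the number of distinct group sizes.  Here it is exponential
in the number of variables, even with one factor.  By
Theorem~\ref{thm:growth}, discarding the complex and infeasible
solutions does not lower this rate in the worst case.

Several questions remain.  For $m\ge3$ we have not reduced the
coefficient \eqref{eq:nu} to a binomial sum.  We also do not know the
exact power of $p$ in Theorem~\ref{thm:growth}, which is $p^0$ for one
factor and $p^1$ for two.  Finally, our results count critical points,
and we make no claim that those in Section~\ref{sec:growth} are modes.
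It would be of interest to know how many local maxima the likelihood
function can have.

\end{document}
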